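\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\noise}{\boldsymbol\varepsilon}
\newcommand{\hb}{\widehat\beta}
\newcommand{\nm}[1]{\|#1\|_*}
\newcommand{\op}{\mathrm{op}}
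\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Self-Distillation is Optimal Among First-Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated self-distillation of ridge regression is known to reach the best spectral shrinkage estimator, which is a linear rule. We determine what self-distillation achieves with a non-quadratic penalty. In high-dimensional linear regression, the self-distilled Lasso is universal: through the choice of its scalar weights and penalty levels alone, the last student approximates any sign-symmetric first-order method. The same is true for a general class of smooth convex penalties, and both results allow correlated designs. For isotropic Gaussian designs, the optimal risk of self-distillation equals that of Bayes approximate message passing. For bounded symmetric priors it equals the Bayes risk, the optimum over all estimators, whenever state evolution has a unique fixed point. Self-distillation thus crosses the known barrier for convex penalties, although each of its steps is a convex fit. These results hold for the standard procedure when $p/n\to c<1$, and for every $c$ if the teacher also labels $p$ fixed synthetic inputs. For the Lasso with $c>1$, some such modification is necessary. A hold-out rule attains the optimal risk without knowledge of the signal distribution or the noise level.
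\end{abstract}

\tableofcontents

\section{Introduction}

In distillation, a student model is trained on the predictions of a teacher \cite{hinton}. This often helps even when the student and the teacher have the same form and see the same data \cite{furlanello}. No new information enters such a procedure, so the basic theoretical question is how much repetition alone can achieve.

Lecoiu, Mukherjee and Sur \cite{lms} answered this question for ridge regression. With suitable weights and penalties, self-distillation reaches the best estimator of the form $f(X^\top X)X^\top y$. These estimators are linear in the response and cannot exploit sparsity or other coordinatewise structure. The same authors observed numerically that one distillation step also improves the Lasso. They left open whether optimality extends to $\ell_1$ and other convex penalties, and whether it has a Bayesian meaning.

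There are reasons to expect a negative answer. Every student is a convex penalized fit, and for many sparse priors no such fit to the original labels comes close to the Bayes risk, however the penalty is designed \cite{cm}. Moreover, self-distillation keeps the shape of its penalty fixed, has two scalar parameters per step, and remembers only the latest student. We prove that these restrictions cost nothing. Our contributions are as follows.

\begin{enumerate}
\item The self-distilled Lasso can approximate the output of every sign-symmetric first-order method, and nothing else (Theorem~\ref{thm:main}). This class contains spectral shrinkage, proximal gradient methods for convex and non-convex penalties, and approximate message passing (AMP). The theorem covers correlated designs, including spiked covariance models.
\item The phenomenon is not special to the Lasso. Among even convex $C^2$ penalties with bounded curvature and positive curvature at zero, it holds for every penalty except ridge (Theorem~\ref{thm:main}).
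\item For isotropic Gaussian designs we compute the optimal risk of self-distillation exactly (Theorem~\ref{thm:bayes}). It does not depend on the penalty and equals the risk of Bayes AMP, which is conjectured to be optimal among polynomial-time algorithms. For bounded symmetric priors with a unique state evolution fixed point, no estimator of any kind does better.
\item The standard procedure suffices when $p/n\to c<1$. For $c\ge1$ we let the teacher label $p$ additional fixed inputs. When $c>1$, the Lasso cannot reach the Bayes risk without such a change (Proposition~\ref{prop:sharp}).
\item A hold-out rule selects a procedure that attains the optimal risk (Theorem~\ref{thm:holdout}).
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{lms}. Other analyses of self-distilled ridge regression include \cite{mobahi,pareek,dpr1}; the last two also use weights outside $[0,1]$. The optimal spectral shrinkage rule is studied further in \cite{lgh,skd}, and \cite{dpr2} treats distillation from predictions alone in linear and logistic regression. In the linear model, these papers concern estimators inside the spectral shrinkage class. Javanmard et al.\ \cite{javanmard} derive Bayes-optimal retraining rules for binary classification. Their iteration is itself an AMP algorithm with a purpose-built nonlinear aggregator, whereas we mix labels linearly and solve a fixed convex problem at each step. Reweighted $\ell_1$ minimization \cite{cwb} also iterates convex fits, but it changes the penalty of each coordinate using the data.

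Our benchmarks come from the AMP literature. We use state evolution \cite{bm1}, the lower bound for general first-order methods of Celentano, Montanari and Wu \cite{cmw}, and the formula for the Bayes risk \cite{rp,barbier}. Celentano and Montanari \cite{cm} established the barrier for convex penalties, and showed that post-processing a convex estimator nearly removes it when $n/p$ is large.

Three ideas in the proofs are borrowed from other fields. Enlarging a set of reachable maps by conjugation and singular limits is the saturation method of geometric control \cite{jk,as,ghm}. Approximation by threshold functions is classical in the theory of neural networks \cite{leshno}. Partitioning coordinates so that a matrix becomes nearly diagonal on each block is the idea of paving \cite{bt}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the model, the procedure and the first-order class. Section~\ref{sec:results} states the results, Section~\ref{sec:outline} explains the ideas behind them, and Section~\ref{sec:discussion} discusses their limits. The appendices contain the proofs.

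\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setup}

We consider a sequence of linear models
\[
y=X\beta_0+\noise,\qquad X\in\R^{n\times p},\qquad \noise\sim N(0,\sigma^2I_n),\qquad p/n\to c\in(0,\infty),
\]
where $\sigma>0$ and $\noise$ is independent of $(X,\beta_0)$. Entries of $X$ are typically of order $n^{-1/2}$ and entries of $\beta_0$ of order one. This is the scaling of \cite{lms} with a factor $\sqrt n$ moved from the design to the signal. For a sequence of random vectors $v=v(n)\in\R^p$, define the seminorm
\[
\nm v=\inf\{a\ge0:\ \PP(\|v\|_2>a\sqrt p)\to0\}.
\]
Let $\V$ be the space of sequences with $\nm v<\infty$, and assume $\beta_0\in\V$. Limits and closures in $\V$ refer to this seminorm. Functions, products and quotients of vectors act entrywise, and ``w.h.p.'' means with probability tending to one.

Fix a constant $\mu\ge0$, whose role is explained in Section~\ref{sec:sd}, and put
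\[
S=X^\top X,\qquad b=X^\top y,\qquad A=S+\mu I_p,\qquad M=A^{-1},\qquad w=Mb.
\]
Thus $w$ is the least squares estimator if $\mu=0$ and a ridge estimator if $\mu>0$.

\begin{assumption}[Design]\label{as:design}
There is a constant $\kappa\ge1$ such that the following hold.
\begin{enumerate}
\item W.h.p., $\kappa^{-1}I_p\preceq A\preceq\kappa I_p$.
\item W.h.p., every principal submatrix of $S$ of order at most $p/\kappa$ has smallest eigenvalue at least $1/\kappa$. Moreover, $p^{-1}\sum_j(M_{jj}-d)^2\to0$ in probability for some constant $d>0$.
\end{enumerate}
\end{assumption}

Part (2) is used only for the Lasso. It combines a sparse eigenvalue condition with a normalization of the columns. Events of vanishing probability do not affect $\nm{\cdot}$, so we always argue on the event where these eigenvalue bounds hold.

\subsection{Self-Distillation}\label{sec:sd}

\begin{definition}
A penalty $\rho:\R\to\R$ is \emph{admissible} if either $\rho(x)=|x|$ (the Lasso), or $\rho$ is even, convex and $C^2$, with $\rho''$ bounded, $\rho''$ non-constant and $\rho''(0)>0$ (the smooth case).
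\end{definition}

Smooth examples are $\log\cosh x$ and $\sqrt{1+x^2}$. Define the augmented data
\[
\widetilde X=\begin{pmatrix}X\\ \sqrt\mu\,I_p\end{pmatrix},\qquad \widetilde y=\begin{pmatrix}y\\0\end{pmatrix}.
\]
A \emph{schedule} $\Theta=(\lambda_0,\dots,\lambda_k,\xi_1,\dots,\xi_k)$ consists of penalty levels $\lambda_t>0$ and weights $\xi_t\in\R$. It is deterministic and does not depend on $n$. With $\xi_0=0$, the students are
\begin{equation}\label{eq:sd}
\hb^{(t)}=\argmin_\beta\Big\{\frac{1-\xi_t}2\|\widetilde y-\widetilde X\beta\|_2^2+\frac{\xi_t}2\|\widetilde X(\hb^{(t-1)}-\beta)\|_2^2+\lambda_t\sum_j\rho(\beta_j)\Big\},
\end{equation}
and the self-distilled estimator is the last student, $\hb_\Theta=\hb^{(k)}$. For every real $\xi_t$, step $t$ is an ordinary strongly convex penalized fit to the labels $(1-\xi_t)\widetilde y+\xi_t\widetilde X\hb^{(t-1)}$.

For $\mu=0$, \eqref{eq:sd} is the recursion of \cite{lms} with $\rho$ in place of the ridge penalty. For $\mu>0$, the teacher also labels the synthetic inputs $\sqrt\mu\,e_1,\dots,\sqrt\mu\,e_p$, whose original labels are zero. This is the augmentation by which the elastic net is written as a Lasso \cite{zh}.

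\subsection{Introducing the First-Order Class}

\begin{definition}[First-order class]
Let $\cH_0\subset\V$ be the smallest set that contains $b$ and is stable under the operations
\[
v\mapsto Sv,\qquad (v_1,\dots,v_k)\mapsto\phi(v_1,\dots,v_k),
\]
where $\phi:\R^k\to\R$ is any Lipschitz function, independent of $n$, with $\phi(-x)=-\phi(x)$. The \emph{first-order class} $\cH$ is the closure of $\cH_0$.
\end{definition}

These are the general first-order methods of \cite{cmw} that use the data through $(S,b)$ and respect sign changes. The latter restriction is forced on us, since \eqref{eq:sd} is equivariant under sign changes of the columns. The class contains the following.
\begin{enumerate}
\item \textbf{Spectral shrinkage:} $f(S)b$ for every continuous $f$, by polynomial approximation.
\item \textbf{Proximal gradient methods:} any fixed number of iterations with an odd Lipschitz thresholding rule, such as those of the Lasso, SCAD or MCP.
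\item \textbf{Message passing:} AMP with odd Lipschitz denoisers (see Appendix~\ref{app:bayes}).
\end{enumerate}

Call $v\in\V$ \emph{delocalized} if $\nm{(|v|-T)_+}\to0$ as $T\to\infty$. In words, a vanishing fraction of the coordinates carries a vanishing amount of the normalized squared norm. Limits of delocalized vectors are delocalized.

\begin{assumption}[Delocalization]\label{as:deloc}
Every vector in $\cH_0$, and hence in $\cH$, is delocalized.
\end{assumption}

\begin{proposition}\label{prop:examples}
The assumptions hold in the following settings.
\begin{enumerate}
\item[(a)] If $\beta_0$ is independent of $X$ and has i.i.d.\ entries from a fixed symmetric law with finite variance, then Assumption~\ref{as:design}(1) implies Assumption~\ref{as:deloc}.
\item[(b)] Let the rows of $X$ be i.i.d.\ $N(0,\Sigma/n)$ with $\Sigma=\sigma_0^2I_p+\sum_{i\le k_0}\delta_iu_iu_i^\top$, where $k_0\ge0$ and $\sigma_0,\delta_i>0$ are fixed and the $u_i$ are orthonormal. If $\mu>0$ or $c<1$, Assumption~\ref{as:design} holds. If $\beta_0$ and the vectors $\sqrt p\,u_i$ are deterministic and delocalized, Assumption~\ref{as:deloc} holds.
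\item[(c)] Let the rows be i.i.d.\ $N(0,\Sigma/n)$, with the spectrum of $\Sigma$ in a fixed compact subset of $(0,\infty)$. If $\mu=0$, $c<1$ and $\Sigma^{-1}$ has unit diagonal, then Assumption~\ref{as:design} holds.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:prelim}. The diagonal condition in (c) can always be arranged by rescaling the covariates.

\subsection{Estimation and Prediction Risk}

We write $\cR^{\rm est}(\hb)=\nm{\hb-\beta_0}^2$. If a test covariate has covariance $\Sigma/n$ with $\|\Sigma\|_\op$ bounded, the excess prediction risk is $\cR^{\rm pred}(\hb)=c\,\nm{\Sigma^{1/2}(\hb-\beta_0)}^2$. Both risks are continuous on $\V$.

\section{Main Results}\label{sec:results}

\subsection{Self-Distillation and its Optimality under General Designs}

Our main theorem identifies the closure of the set of self-distilled estimators.

\begin{theorem}[Universality of self-distillation]\label{thm:main}
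Let $\rho$ be admissible, and suppose Assumptions~\ref{as:design}(1) and~\ref{as:deloc} hold. For the Lasso, suppose also Assumption~\ref{as:design}(2). Then:
\begin{enumerate}
\item[(a)] $\hb_\Theta\in\cH$ for every schedule $\Theta$;
\item[(b)] for every $h\in\cH$ and $\epsilon>0$ there is a schedule $\Theta$ with $\nm{\hb_\Theta-h}\le\epsilon$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Appendix~\ref{app:prelim}, and part (b) in Appendices~\ref{app:trans}--\ref{app:smooth}. The schedule may depend on $h$, on $\epsilon$ and on the model, but not on $n$ or the realized data. Continuity of the risks gives the following consequence.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, for $\cR\in\{\cR^{\rm est},\cR^{\rm pred}\}$,
\[
\inf_\Theta\cR(\hb_\Theta)=\inf_{h\in\cH}\cR(h)\le\inf_{f\text{ continuous}}\cR\big(f(S)b\big).
\]
\end{corollary}

The right-hand side is the optimum reached by ridge self-distillation in \cite{lms}. Hence any admissible penalty does at least as well as ridge, and all admissible penalties do equally well.

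\begin{remark}
The quadratic penalty has to be excluded, since all its students are linear in $y$. The Lasso also needs some normalization of the columns. If $A$ is diagonal, induction on $t$ shows that $\hb^{(t)}_j=g_t(b_j)/A_{jj}$ for a function $g_t$ common to all coordinates. If $\beta_0=0$ and $A_{jj}$ takes two values on half of the coordinates each, such vectors cannot approximate $b$.
\end{remark}

\subsection{Self-Distillation Attains the Bayes Risk}

For isotropic designs the optimum is explicit.

\begin{assumption}[Isotropic model]\label{as:iso}
The entries of $X$ are i.i.d.\ $N(0,1/n)$. Let $\sB\sim\pi$, where $\pi$ is symmetric with finite variance. Either $\beta_0$ is independent of $X$ with i.i.d.\ entries from $\pi$, or $\beta_0$ is deterministic and the empirical law of $|\beta_{0,j}|$ converges to the law of $|\sB|$ in the Wasserstein distance $W_2$.
\end{assumption}

A deterministic signal may have arbitrary signs. With $G\sim N(0,1)$ independent of $\sB$, let $\mmse(\tau^2)=\E(\sB-\E[\sB\mid\sB+\tau G])^2$. The state evolution recursion
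\[
\tau_0^2=\sigma^2+c\,\E\sB^2,\qquad\tau_{t+1}^2=\sigma^2+c\,\mmse(\tau_t^2)
\]
decreases to the largest solution $\tau_*^2$ of
\begin{equation}\label{eq:fp}
\tau^2=\sigma^2+c\,\mmse(\tau^2).
\end{equation}
The risk of Bayes AMP is $\cR_*=\mmse(\tau_*^2)$.

\begin{theorem}[Bayes optimality]\label{thm:bayes}
Suppose Assumption~\ref{as:iso} holds, $\rho$ is admissible, and either $\mu>0$ or $c<1$.
\begin{enumerate}
\item[(a)] For every schedule, $\|\hb_\Theta-\beta_0\|_2^2/p$ converges in probability to $\cR^{\rm est}(\hb_\Theta)$, and
\[
\inf_\Theta\cR^{\rm est}(\hb_\Theta)=\cR_*,\qquad\inf_\Theta\cR^{\rm pred}(\hb_\Theta)=c\,\cR_*.
\]
\item[(b)] If $\beta_0$ is i.i.d., $\pi$ has compact support and \eqref{eq:fp} has a unique solution, then
\[
\inf_\Theta\cR^{\rm est}(\hb_\Theta)=\lim_{n\to\infty}\ \inf_{\hb}\ \frac1p\E\|\hb-\beta_0\|_2^2,
\]
where the inner infimum is over all measurable functions of $(X,y)$.
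\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:bayes}. When \eqref{eq:fp} has several solutions, $\cR_*$ can exceed the Bayes risk. Improving on it in polynomial time would then contradict the standard conjecture \cite[Conjecture 1.1]{cm}.

\begin{remark}[Size of the gain]
Let $\mu=0$, $c<1$, $\sigma\le1$, and let $\pi\neq\delta_0$ be supported on $\{-1,0,1\}$. Since $\mmse(\tau^2)\le\tau^2$, we have $\tau_*^2\le\sigma^2/(1-c)$. Rounding to the nearest support point then gives
\[
\cR_*\le8\exp\{-(1-c)/(8\sigma^2)\}.
\]
The limiting risk of the Lasso at any penalty level is that of soft thresholding $\sB+\tau G$ for some $\tau\ge\sigma$ \cite{bm2}. The event $\{\sB\ne0,\ \sB G\le-1\}$ alone contributes at least $\PP(\sB\ne0)\PP(G\le-1)\sigma^2$ to it. So self-distillation turns a risk of order at least $\sigma^2$ into one that is exponentially small in $1/\sigma^2$.
\end{remark}

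For $c>1$, the Lasso does need a modification such as $\mu>0$.

\begin{proposition}\label{prop:sharp}
Let Assumption~\ref{as:iso} and the conditions in Theorem~\ref{thm:bayes}(b) hold, with $c>1$ and $\pi\ne\delta_0$. There is $\gamma>0$ such that every estimator with at most $n$ nonzero entries satisfies $\liminf_n p^{-1}\E\|\hb-\beta_0\|_2^2\ge\cR_*+\gamma$. This includes every self-distilled Lasso with $\mu=0$.
\end{proposition}

\subsection{Estimating the Optimal Self-Distillation Procedure}

The schedule can be chosen from the data. Enumerate the schedules with rational entries as $\Theta_1,\Theta_2,\dots$. Take integers $m_n,K_n\to\infty$ with $m_n/n\to0$ and $(\log K_n)/m_n\to0$. Hold out $m_n$ observations, and compute $\hb_{\Theta_1},\dots,\hb_{\Theta_{K_n}}$ from the others. Let $\hb_{\rm ho}$ be the candidate with the smallest squared error on the held-out observations.

\begin{theorem}\label{thm:holdout}
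Under the assumptions of Theorem~\ref{thm:bayes}(a), $\|\hb_{\rm ho}-\beta_0\|_2^2/p\le\cR_*+o_{\rm p}(1)$.
\end{theorem}

This rule uses neither $\pi$ nor $\sigma$. Appendix~\ref{app:bayes} also contains the proofs of Proposition~\ref{prop:sharp} and Theorem~\ref{thm:holdout}.

\section{Proof Outline}\label{sec:outline}

\noindent\textbf{Step I: Creating memory.} Define
\[
P_\lambda(x)=\argmin_\beta\Big\{\tfrac12(\beta-x)^\top A(\beta-x)+\lambda\sum_j\rho(\beta_j)\Big\},\qquad F_\lambda(u)=P_\lambda(w+u)-w.
\]
In terms of $u_t=\hb^{(t)}-w$, the recursion \eqref{eq:sd} reads
\begin{equation}\label{eq:state}
u_t=F_{\lambda_t}(\xi_tu_{t-1}),\qquad u_{-1}=0.
\end{equation}
A first-order method stores many vectors, while \eqref{eq:state} stores one. We therefore study the maps that self-distillation can approximate, and in particular the translations $u\mapsto u+v$. Suppose translation by $v$ is available. Shrink the state by a small factor $\lambda$, add $v$, fit once at level $\lambda$, subtract $v$, and expand by $1/\lambda$. As $\lambda\to0$ the net effect is
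\[
u\mapsto u-M\rho'(w+v).
\]
The penalty has been evaluated at a point of our choice, and the old state has survived. Consequently the available translations form a closed linear space that is stable under $v\mapsto M\rho'(w+v)$.

\medskip
\noindent\textbf{Step II: Recovering magnitudes from signs.} For the Lasso, $\rho'=\sign$. Signs of linear combinations reveal the ratios $v_j/w_j$, but not $|w_j|$, which a denoiser needs. We split the coordinates into many small blocks $B$ according to such ratios, and apply $M$ to $\sign(w)\one_B$. If the blocks were chosen at random, the result on $B$ would be close to $d\sign(w)$, and its ratio to $w$ would be $d/|w|$. The blocks in fact depend on the data. We show that the noise in $w$ makes them random enough, at an exponential rate that survives a union bound over all sign patterns. Smooth penalties are simpler and are handled by the Stone--Weierstrass theorem.

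\medskip
\noindent\textbf{Step III: Identifying the risk.} AMP belongs to $\cH$, and the lower bound of \cite{cmw} applies to all of $\cH$. Theorem~\ref{thm:main} transfers both facts to self-distillation.

\section{Discussion}\label{sec:discussion}

With a non-quadratic penalty, repeated relabeling and refitting is as powerful as the whole first-order class. The shape of the penalty, which limits a single convex fit, has no effect on the best risk that distillation can reach.

Theorem~\ref{thm:main} is an existence result. We give no bound on the number of steps. The schedules in the proof use very small and very large weights of both signs, and we do not propose them as practical algorithms. Weights outside $[0,1]$ are unavoidable for universality: if all $\xi_t\in[0,1]$, then $\|A^{1/2}\hb^{(t)}\|_2\le\|A^{1/2}w\|_2$ for every $t$. Finding short and stable schedules that capture most of the gain is the natural next problem. We also leave open the exact optimal risk of the Lasso with $\mu=0$ and $c\ge1$, and the extension to generalized linear models.

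\appendix

\section{Preliminaries}\label{app:prelim}

Throughout the appendices, constants do not depend on $n$. On $[1/\kappa,\kappa]$, the function $1/x$ is a uniform limit of polynomials in $x$, and $x$ is a uniform limit of polynomials in $1/x$. This gives a fact that we use repeatedly.

\begin{lemma}\label{lem:stable}
A closed subspace of $\V$ that is stable under one of $S$, $A$, $M$ is stable under all three.
\end{lemma}

The operations defining $\cH_0$ are Lipschitz on $\V$, so $\cH$ is a closed subspace stable under them. It is therefore stable under $M$ and contains $w$. Let $\cH_M$ be the set generated from $w$ by $M$ and odd Lipschitz functions. By Lemma~\ref{lem:stable} and the identity $b=Aw$, the closure of $\cH_M$ is $\cH$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

For $x\in\cH$, the vector $P_\lambda(x)$ is the fixed point of
\[
\beta\mapsto\mathrm{prox}_{\lambda\rho/\kappa}\big(\beta-\kappa^{-1}A(\beta-x)\big).
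\]
The scalar proximal map is odd and $1$-Lipschitz. So this map preserves $\cH$ and is a contraction with ratio $1-\kappa^{-2}$. Its iterates from $0$ converge to $P_\lambda(x)$ in $\V$, whence $P_\lambda(x)\in\cH$. Now apply \eqref{eq:state} inductively. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}

\emph{Assumption~\ref{as:design}.} The eigenvalue bounds are the standard singular value bounds for Gaussian matrices, with a union bound over column subsets for the sparse eigenvalues. Consider the diagonal condition. If $\Sigma=\sigma_0^2I_p$, then $M$ is orthogonally invariant and $p^{-1}\operatorname{tr}M$ converges to some $d>0$ by the Marchenko--Pastur law. Given the spectrum, $M_{jj}$ has mean $p^{-1}\operatorname{tr}M$ and variance $O(1/p)$. Spikes change $M$ by a matrix of bounded rank and norm, which does not affect the condition. In (c), each $M_{jj}$ is distributed as $n/\chi^2_{n-p+1}$, so $d=1/(1-c)$.

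\medskip
\noindent\emph{Assumption~\ref{as:deloc}.} We use two observations. First, let $v$ and $v'$ be computed by the same method in $\cH_0$ from $(S,b)$ and $(S',b')$, where $S$ and $S'$ have bounded norms. By induction on the operations,
\begin{equation}\label{eq:lip}
\|v\|_2\le C\|b\|_2,\qquad\|v-v'\|_2\le C\big(\|b-b'\|_2+\|S-S'\|_\op\|b\|_2\big).
\end{equation}
It thus suffices to prove delocalization after arbitrarily small perturbations of the model.

Second, suppose $v$ is an $L$-Lipschitz function of a standard Gaussian vector, in Euclidean norms, and $\max_j|\E v_j|\le L$. Gaussian concentration gives $\E v_j^4\le CL^4$, so $\E\|(|v|-T)_+\|_2^2\le CL^4p/T^2$. The variance of $\|(|v|-T)_+\|_2$ is at most $L^2$ by the Poincar\'e inequality. Hence $v$ is delocalized.

In (a), write $\beta_{0,j}=Q(g_j)$ with $Q$ odd and the $g_j$ independent standard Gaussians. Approximating $Q$ in Gaussian $L^2$, we may assume that it is odd and Lipschitz. Given $X$, each $v\in\cH_0$ is then an odd Lipschitz function of $(g,\noise/\sigma)$. Its mean is zero, so the second observation applies conditionally on $X$.

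In (b), write $X=X_0\Sigma^{1/2}$, where $X_0$ has i.i.d.\ $N(0,1/n)$ entries and $\Sigma^{1/2}=\sigma_0I_p+\sum_i\theta_iu_iu_i^\top$. By truncating and rounding in this formula, we may assume that $\beta_0$ and the $\sqrt p\,u_i$ take values in a fixed finite set. Their joint values split $[p]$ into boundedly many classes. Merge each class of size less than $\epsilon p$ into the largest class; this perturbation vanishes as $\epsilon\to0$.

Next replace $X_0$ and $\noise$ by their Euclidean projections onto $\{\|X_0\|_\op\le C\}$ and $\{\|\noise\|_2\le C\sqrt n\}$. For large $C$ this changes nothing w.h.p. By \eqref{eq:lip}, $v$ is now a Lipschitz function of $(\sqrt nX_0,\noise/\sigma)$ with $\|v\|_2\le C'\sqrt p$. Its law is invariant under permutations within classes. So $\E v_j$ is constant on each class, and $|\E v_j|\le C'/\sqrt\epsilon$. The second observation applies again. \qed

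\section{Translations Generated by Self-Distillation}\label{app:trans}

Let $\cG_0$ be the set of finite compositions of maps $u\mapsto F_\lambda(\xi u)$ with $\lambda>0$ and $\xi\in\R$. Since $P_\lambda$ is nonexpansive for the norm $\|A^{1/2}\cdot\|_2$ and fixes $0$, these are Lipschitz maps of $\V$. Let $\cG$ be the closure of $\cG_0$ under uniform convergence on bounded subsets of $\V$, and define
\[
\cL=\{v\in\V:\ \text{the map }u\mapsto u+v\text{ belongs to }\cG\}.
\]

\begin{lemma}\label{lem:semigroup}
The set $\cG$ is stable under composition and contains every map $u\mapsto\xi u$. The set $\cL$ is a closed subspace, and every element of $w+\cL$ is a limit of self-distilled estimators.
\end{lemma}

\begin{proof}
Let $F,F'\in\cG$, and fix a ball and $\epsilon>0$. The image of the ball under $F'$ is bounded. Choose $F_0\in\cG_0$ within $\epsilon$ of $F$ on this image, and let $L\ge1$ be a Lipschitz constant of $F_0$. Then choose $F_0'\in\cG_0$ within $\epsilon/L$ of $F'$ on the ball. On the ball, $F_0\circ F_0'$ is within $2\epsilon$ of $F\circ F'$.

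The optimality condition for $P_\lambda$ is
\begin{equation}\label{eq:kkt}
P_\lambda(x)=x-\lambda M\zeta,\qquad\zeta_j\in\partial\rho\big(P_\lambda(x)_j\big).
\end{equation}
For an admissible penalty $\nm\zeta\le C(1+\nm x)$, so
\begin{equation}\label{eq:near}
\nm{P_\lambda(x)-x}\le C\lambda(1+\nm x).
\end{equation}
Letting $\lambda\to0$ shows that $u\mapsto\xi u$ is in $\cG$. Translations compose additively, and $a(a^{-1}u+v)=u+av$ for $a\ne0$. Hence $\cL$ is a subspace, and it is closed because $\cG$ is. Finally, by \eqref{eq:state}, each map in $\cG_0$ sends $0$ to $\hb_\Theta-w$ for some schedule $\Theta$.
\end{proof}

Since $w\in\cH$, Theorem~\ref{thm:main}(b) will follow once we show that
\begin{equation}\label{eq:goal}
\cH\subset\cL.
\end{equation}
Call $x\in\V$ \emph{nondegenerate} if $\nm{\one\{|x|\le\delta\}}\to0$ as $\delta\to0$. We set $\sign(0)=1$.

\begin{lemma}\label{lem:gradient}
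Let $v\in\cL$.
\begin{enumerate}
\item[(a)] In the smooth case, $M\rho'(w+v)\in\cL$.
\item[(b)] For the Lasso, $M\sign(w+v)\in\cL$ provided that $w+v$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semigroup}, the map $K_\lambda(u)=\lambda^{-1}[F_\lambda(v+\lambda u)-v]$ belongs to $\cG$. Put $x=w+v$ and $\beta=P_\lambda(x+\lambda u)$. By \eqref{eq:kkt},
\[
K_\lambda(u)=u-M\zeta,\qquad\zeta_j\in\partial\rho(\beta_j).
\]
By \eqref{eq:near}, $\nm{\beta-x}\le C_R\lambda$ for $\lambda\le1$ and $\nm u\le R$. In the smooth case $\rho'$ is Lipschitz, so $\zeta\to\rho'(x)$ as $\lambda\to0$, uniformly over $\nm u\le R$. For the Lasso, $\zeta_j=\sign(x_j)$ unless $|x_j|\le\delta$ or $|\beta_j-x_j|\ge\delta$. Therefore
\[
\nm{\zeta-\sign(x)}\le2\nm{\one\{|x|\le\delta\}}+2C_R\lambda/\delta,
\]
and $\zeta\to\sign(x)$ uniformly over $\nm u\le R$. In both cases $K_\lambda$ converges, uniformly on bounded sets, to translation by the negative of the stated vector.
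\end{proof}

\section{The Lasso - Proof of Theorem~\ref{thm:main}(b)}\label{app:lasso}

\subsection{Proof of Theorem~\ref{thm:main}(b) for the Lasso}

Call $f\in\V$ \emph{discrete} if its entries lie in a finite set that does not depend on $n$. It may depend on the data in any way. Let $\cN$ be the closure of the linear space of discrete $f$ with $Mf\in\cL$. Then $M\cN\subset\cL$.

\begin{lemma}\label{lem:nondeg}
If $f$ is discrete, then $w+Mf$ is nondegenerate.
\end{lemma}

Together with Lemma~\ref{lem:gradient}(b), this gives
\begin{equation}\label{eq:star}
\sign(w+Mf)\in\cN\qquad\text{for every discrete }f\in\cN.
\end{equation}
In particular, $s:=\sign(w)\in\cN$. A \emph{ratio statistic} is a vector $F(Mf_1/w,\dots,Mf_k/w)$, where $f_1,\dots,f_k\in\cN$ are discrete and $F:\R^k\to\R$ is bounded, Borel, and continuous off finitely many hyperplanes $\{x_i=t\}$ with $t\ne0$.

\begin{lemma}\label{lem:ratio}
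If $r$ is a ratio statistic, then $sr\in\cN$.
\end{lemma}

The next lemma provides blocks on which $M$ acts on $s$ like its diagonal.

\begin{lemma}\label{lem:paving}
For every $\epsilon\in(0,1)$ there are disjoint random sets $B_1,\dots,B_m\subset[p]$, with $m$ independent of $n$, such that each $\one_{B_l}$ is a ratio statistic and the following holds. Put $Y_j=\sum_{i\in B_l\setminus\{j\}}M_{ji}s_i$ for $j\in B_l$, and $Y_j=0$ for $j\notin\bigcup_lB_l$. Then w.h.p.
\[
\Big|\bigcup_lB_l\Big|\ge(1-\epsilon)p\qquad\text{and}\qquad\|Y\|_1\le\epsilon p.
\]
\end{lemma}

With these blocks we can pass from ratios to arbitrary odd functions.

\begin{lemma}\label{lem:scale}
If $f_1,\dots,f_k\in\cN$ and $\phi:\R^{k+1}\to\R$ is bounded, odd and Lipschitz, then $\phi(w,Mf_1,\dots,Mf_k)\in\cN$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for the Lasso]
Every $h\in\cH_M$ has the form $\phi(w,Mf_1,\dots,Mf_k)$, where $\phi$ is odd and Lipschitz and the $f_i\in\cH_M$ use fewer nested multiplications by $M$. The case $k=0$ is allowed. By induction on this depth, assume $f_i\in\cN$. Lemma~\ref{lem:scale} shows that $\max\{-T,\min\{h,T\}\}\in\cN$ for every $T$. As $h$ is delocalized, $h\in\cN$. Taking closures gives $\cH\subset\cN$. Hence $\cH=M\cH\subset M\cN\subset\cL$, which is \eqref{eq:goal}.
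\end{proof}

\subsection{Proof of Lemma~\ref{lem:nondeg}}

Condition on $(X,\beta_0)$. Then $w$ is Gaussian with covariance $\sigma^2MSM\succeq\sigma^2\kappa^{-2}S$. By Assumption~\ref{as:design}(2), the principal submatrices of this covariance of order at most $p/\kappa$ are bounded below by $\sigma^2\kappa^{-3}I$, and so are their Schur complements. Hence, for disjoint $R,J\subset[p]$ with $|R|+|J|\le p/\kappa$,
\begin{equation}\label{eq:density}
\text{the conditional density of $w_J$ given $w_R$ is at most }C_0^{|J|},\qquad C_0=\Big(\frac{\kappa^3}{2\pi\sigma^2}\Big)^{1/2}.
\end{equation}
Suppose the entries of $f$ lie in a set of size $K$, and fix $0<\epsilon<1/\kappa$. Assume at least $\epsilon p$ entries of $w+Mf$ have magnitude at most $\delta$. Then, for one of the $K^p$ possible values of $f$ and some set $J$ of size $\lfloor\epsilon p\rfloor$, the vector $w_J$ lies in a prescribed cube of side $2\delta$. By \eqref{eq:density} with $R=\varnothing$, this has probability at most $(2K)^p(2C_0\delta)^{\lfloor\epsilon p\rfloor}$. The bound tends to zero when $\delta$ is small enough. \qed

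\subsection{Proof of Lemma~\ref{lem:ratio}}

Let $x=(Mf_1/w,\dots,Mf_k/w)$, and let $\mathcal C$ be the linear space of bounded Borel functions $F$ with $sF(x)\in\cN$. Since $w$ is nondegenerate and $Mf_i\in\V$, we have $\nm{\one\{\max_i|x_i|>T\}}\to0$ as $T\to\infty$. So $\mathcal C$ is closed under uniformly bounded, locally uniform limits.

For $a\in\R^k$ and $t\ne0$, \eqref{eq:star} gives
\[
s\cdot\sign(1-a^\top x/t)=\sign\Big(w-t^{-1}M\sum_ia_if_i\Big)\in\cN.
\]
Ties have probability zero here, because each $w_j$ has a density and the $f_i$ take finitely many values. Thus $\mathcal C$ contains $g(a^\top\cdot)$ for every step function $g$ with finitely many jumps, none at $0$. Taking limits, it contains $\cos(a^\top\cdot)$ and $\sin(a^\top\cdot)$. By Fej\'er's theorem it contains all continuous functions that are periodic in each variable. Taking limits once more, it contains all bounded continuous functions.

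Finally, let $F$ be continuous off finitely many hyperplanes $\{x_i=t\}$ with $t\ne0$. Multiply $F$ by a continuous cutoff that vanishes near these hyperplanes and equals one at distance $\delta$ or more from them. This affects only coordinates where $|w-Mf_i/t|\le\delta|w|/|t|$ for one of the pairs $(i,t)$. By Lemma~\ref{lem:nondeg}, their fraction vanishes as $\delta\to0$. Hence $F\in\mathcal C$. \qed

\subsection{Proof of Lemma~\ref{lem:paving}}

\emph{Step 1: a nonzero reference value at most coordinates.} Choose $\delta>0$ such that $\delta\|w\|_1\le\epsilon p/(2\kappa)$ w.h.p. Starting from $Z_0=[p]$, define
\[
f_i=s\one_{Z_i},\qquad Z_{i+1}=\{j\in Z_i:\ |(Mf_i)_j|\le\delta|w_j|\}.
\]
By induction and Lemma~\ref{lem:ratio}, each $\one_{Z_i}$ is a ratio statistic and each $f_i$ is a discrete element of $\cN$. If $|Z_i|\ge\epsilon p$, then
\[
\epsilon p/\kappa\le f_i^\top Mf_i\le\delta\|w\|_1+\kappa\sqrt{p\,|Z_i\setminus Z_{i+1}|},
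\]
so $|Z_i\setminus Z_{i+1}|\ge\epsilon^2p/(4\kappa^4)$. For $k=\lceil4\kappa^4/\epsilon^2\rceil$ it follows that $|Z_k|<\epsilon p$ w.h.p.

For $i<k$ and $j\in Z_i\setminus Z_{i+1}$, put $a_j=(Mf_i)_j$. Then $|a_j|>\delta|w_j|$ and $\sum_{j\notin Z_k}a_j^2\le k\kappa^2p$. Given $X$, the values $a_j$ are determined by $\omega=(s,Z_1,\dots,Z_k)$, which has at most $2^{(k+1)p}$ possible values.

\medskip
\noindent\emph{Step 2: the blocks.} Fix a mesh $\Delta>0$, to be chosen last. Give $j\in Z_i\setminus Z_{i+1}$ the label
\[
\ell_j=\big(i,\ \big\lfloor|w_j|/(\Delta|a_j|)\big\rfloor\big).
\]
There are finitely many labels, since $|w_j/a_j|<1/\delta$. Let $B_l=\{j\notin Z_k:\ell_j=l\}$. Each $\one_{B_l}$ is a function of the ratios $Mf_i/w$. Its jumps occur only where a ratio equals $\pm\delta$ or one of finitely many values $\pm1/(\nu\Delta)$, $\nu\in\{1,2,\dots\}$. So it is a ratio statistic. It remains to bound $\|Y\|_1$.

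\medskip
\noindent\emph{Step 3: if $\|Y\|_1$ is large, many labels are predictable.} Let $W=M-\operatorname{diag}(M)$. Both terms lie between $0$ and $\kappa I_p$, so $\|W\|_\op\le\kappa$. For $R\subset[p]$, put $U^R_{j,l}=\big(W(s\one_{R\cap B_l})\big)_j$. Since the blocks are disjoint,
\begin{equation}\label{eq:energy}
\sum_{j,l}(U^R_{j,l})^2\le\kappa^2p.
\end{equation}
Suppose $\|Y\|_1>\epsilon p$. For a uniformly random subset $R_0$ and $j\notin Z_k$, the average of $\one\{j\notin R_0\}U^{R_0}_{j,\ell_j}$ over $R_0$ is $Y_j/4$, because $W_{jj}=0$. So some $R_0$ satisfies $\sum_{j\notin R_0\cup Z_k}|U^{R_0}_{j,\ell_j}|\ge\epsilon p/4$. For large $p$, split $R_0$ into $q=\lceil4\kappa\rceil$ sets of size at most $p/(2\kappa)$. By the triangle inequality, one of them, $R$, satisfies
\[
\sum_{j\notin R\cup Z_k}|U^R_{j,\ell_j}|\ge2\eta p,\qquad\eta:=\frac\epsilon{8q}.
\]
Define the lists $\Lambda_j=\{l:|U^R_{j,l}|\ge\eta\}$. The terms with $\ell_j\notin\Lambda_j$ contribute at most $\eta p$ to the last sum. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, at least $3\alpha p$ indices $j\notin R\cup Z_k$ therefore have $\ell_j\in\Lambda_j$, where $\alpha=\eta^2/(3\kappa^2)<1/(2\kappa)$.

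By \eqref{eq:energy}, at most $\alpha p$ indices have $|\Lambda_j|>C_1:=\kappa^2/(\alpha\eta^2)$. By Step 1, at most $\alpha p$ have $|a_j|>C_2:=\kappa\sqrt{k/\alpha}$. So there is a set $J$ of size $\lfloor\alpha p\rfloor$, disjoint from $R\cup Z_k$, such that
\begin{equation}\label{eq:bad}
\ell_j\in\Lambda_j,\qquad|\Lambda_j|\le C_1,\qquad|a_j|\le C_2\qquad\text{for all }j\in J.
\end{equation}
None of $k,\alpha,C_1,C_2$ depends on $\Delta$.

\medskip
\noindent\emph{Step 4: union bound.} Condition on $(X,\beta_0)$. Fix a possible value of the triple $(\omega,R,J)$, and define the $a_j$, the labels and the lists from this fixed value. We do not condition on its being the realized one. Each label $\ell_j$ is then a function of $w_j$ alone, so the lists are functions of $w_R$. A given label confines $w_j$ to a set of Lebesgue measure at most $2\Delta|a_j|$. By \eqref{eq:density}, the probability of \eqref{eq:bad} is at most $(2C_0C_1C_2\Delta)^{\lfloor\alpha p\rfloor}$. There are at most $2^{(k+3)p}$ triples, so
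\[
\PP(\|Y\|_1>\epsilon p)\le2^{(k+3)p}\,(2C_0C_1C_2\Delta)^{\lfloor\alpha p\rfloor}+o(1).
\]
This tends to zero for a sufficiently small fixed $\Delta$. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}

As $\phi$ is Lipschitz, we may assume that the $f_i$ are discrete. Put $x=(Mf_1/w,\dots,Mf_k/w)$, and write $x_j\in\R^k$ for its value at coordinate $j$. Since $\phi$ is odd,
\[
\phi(w,Mf_1,\dots,Mf_k)=s\,\phi(|w|,|w|x).
\]
It remains to approximate $|w|$ by a ratio statistic. Fix $T>0$ and $\epsilon\in(0,1)$ with $\sqrt\epsilon\le d/2$, and take the blocks of Lemma~\ref{lem:paving}. The vectors $s\one_{B_l}$ are discrete elements of $\cN$. Define
\[
Q=\sum_l\one_{B_l}\frac{M(s\one_{B_l})}w,\qquad N=\frac d{\max\{Q,d/T\}}.
\]
Then $\phi(N,Nx)$ is a ratio statistic, so $s\,\phi(N,Nx)\in\cN$ by Lemma~\ref{lem:ratio}. For $j\in\bigcup_lB_l$,
\[
Q_j=\frac{M_{jj}+s_jY_j}{|w_j|}.
\]
Call such an index \emph{good} if $|w_j|\le T/2$, $\|x_j\|_2\le T$ and $|M_{jj}-d|+|Y_j|\le\sqrt\epsilon$. At a good index, $Q_j\ge d/T$ and $\big|N_j-|w_j|\big|\le T\sqrt\epsilon/d$. Hence
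\[
\big|\phi(N_j,N_jx_j)-\phi(|w_j|,|w_j|x_j)\big|\le\operatorname{Lip}(\phi)\,(1+T)\,T\sqrt\epsilon/d.
\]
By Lemma~\ref{lem:paving} and Assumption~\ref{as:design}(2), the fraction of all other indices is w.h.p.\ at most $\epsilon+3\sqrt\epsilon+\gamma_T$, where $\gamma_T\to0$ as $T\to\infty$ and $\gamma_T$ does not depend on $\epsilon$. Since $\phi$ is bounded and $\cN$ is closed, letting $\epsilon\to0$ and then $T\to\infty$ proves the claim. \qed

\section{Smooth Penalties - Proof of Theorem~\ref{thm:main}(b)}\label{app:smooth}

Let $\psi=\rho'$ and $L=\sup\psi'$. We prove \eqref{eq:goal} in three steps, using the following elementary fact.
\begin{itemize}
\item[(F)] Suppose $u$ is delocalized, $v_1,\dots,v_k\in\V$, and $g_m\to g$ locally uniformly with $\sup_m\|g_m\|_\infty<\infty$. Then $g_m(v_1,\dots,v_k)\,u\to g(v_1,\dots,v_k)\,u$.
\end{itemize}
Indeed, the coordinates where $\max_i|v_i|$ is large form a small fraction and carry little of the norm of $u$.

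\medskip
\noindent\emph{Step 1: $w\in\cL$.} Fix $\lambda>0$ and put $\gamma=1/(1+\lambda\kappa L)$. The map
\[
v\mapsto v-\gamma\big(v+\lambda M\psi(w+v)\big)
\]
preserves $\cL$ by Lemma~\ref{lem:gradient}(a). Its Jacobian is self-adjoint for the inner product defined by $A$, with spectrum in $[0,1-\gamma]$, so it is a contraction. By \eqref{eq:kkt} its fixed point is $P_\lambda(w)-w$, which therefore lies in $\cL$.

It suffices to show that $\beta=P_\lambda(w)\to0$ as $\lambda\to\infty$. We have $A\beta+\lambda\psi(\beta)=b$. Fix $T,\delta>0$. Since $\psi(\delta)>0$, we have $\lambda\psi(\delta)\ge T$ for large $\lambda$, and then
\[
b_j\beta_j-\lambda\psi(\beta_j)\beta_j\le(|b_j|-T)_+|\beta_j|+T\delta.
\]
Summing over $j$ gives $\kappa^{-1}\nm\beta^2\le\nm{(|b|-T)_+}\nm\beta+T\delta$. As $b$ is delocalized, we may take $T$ large and then $\delta$ small to conclude.

\medskip
\noindent\emph{Step 2: removing $M$.} Let $\cL'=\cL\cap\cH$. This closed subspace contains $w$, consists of delocalized vectors, and is stable under $v\mapsto M\psi(v)$ by Step 1 and Lemma~\ref{lem:gradient}(a). For $u,v\in\cL'$, (F) gives
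\begin{equation}\label{eq:derivative}
\frac{\psi(v+\epsilon u)-\psi(v)}\epsilon=u\int_0^1\psi'(v+\theta\epsilon u)\,d\theta\ \longrightarrow\ \psi'(v)u\qquad(\epsilon\to0).
\end{equation}
Taking $v=0$ and using $\psi'(0)>0$ shows that $\cL'$ is stable under $M$. By Lemma~\ref{lem:stable} it is stable under $A$ and $S$. So it contains $b=Aw$ and is stable under $\psi$. Now \eqref{eq:derivative} shows that $\psi'(v)u\in\cL'$ for all $u,v\in\cL'$.

\medskip
\noindent\emph{Step 3: all odd functions.} Fix $v=(v_1,\dots,v_k)$ with $v_i\in\cL'$. Let $\mathcal A$ be the set of bounded, continuous, even $g:\R^k\to\R$ such that $g(v)u\in\cL'$ for all $u\in\cL'$. This is a uniformly closed algebra that contains the constants and every function $\psi'(a^\top\cdot)$.

It separates $x$ from $x'$ whenever $x'\ne\pm x$. To see this, choose $a$ with $|a^\top x|\ne|a^\top x'|$. If $\psi'(ta^\top x)=\psi'(ta^\top x')$ for all $t$, then $\psi'(t)=\psi'(\theta t)$ for all $t$ and some $\theta\in[0,1)$. Iterating gives $\psi'\equiv\psi'(0)$, which is excluded.

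By the Stone--Weierstrass theorem, any bounded continuous even $g$ is a locally uniform limit of elements of $\mathcal A$. A uniformly closed algebra with constants is stable under truncation, so these elements can be taken uniformly bounded. By (F), $g\in\mathcal A$.

Now let $\phi$ be odd and Lipschitz. The functions $g_i(x)=x_i\phi(x)/(\|x\|_2^2+\epsilon)$ are bounded, continuous and even, and
\[
\Big|\phi(x)-\sum_ix_ig_i(x)\Big|=\frac{\epsilon\,|\phi(x)|}{\|x\|_2^2+\epsilon}\le\operatorname{Lip}(\phi)\sqrt\epsilon.
\]
Hence $\phi(v)\in\cL'$. So $\cL'$ contains $b$ and is stable under all operations defining $\cH_0$, which proves \eqref{eq:goal}. \qed

\section{The Optimal Risk - Proofs of Theorems~\ref{thm:bayes} and~\ref{thm:holdout}}\label{app:bayes}

We use three published results for the model of Assumption~\ref{as:iso} with i.i.d.\ $\beta_0$.

\begin{itemize}
\item[(R1)] \emph{State evolution} \cite[Theorem 1]{bm1}. Let $\eta_t$ and $\eta_t'$ be Lipschitz. Put $\bar\tau_0=\tau_0$ and $\bar\tau_{t+1}^2=\sigma^2+c\,\E(\eta_t(\sB+\bar\tau_tG)-\sB)^2$. Starting from $\beta^0=0$ and $r^0=y$, define
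\[
\beta^{t+1}=\eta_t(\beta^t+X^\top r^t),\qquad r^{t+1}=y-X\beta^{t+1}+\gamma_tr^t,\qquad\gamma_t=c\,\E\,\eta_t'(\sB+\bar\tau_tG).
\]
Then the empirical law of $(\beta^{t+1}_j,\beta_{0,j})_{j\le p}$ converges in $W_2$, in probability, to the law of $(\eta_t(\sB+\bar\tau_tG),\sB)$. (The cited theorem uses the empirical version of $\gamma_t$, which converges to $\gamma_t$ by the same theorem.)
\item[(R2)] \emph{Lower bound} \cite[Theorem 1]{cmw}. Let $h$ be computed from $y$ by a fixed number of multiplications by $X$ or $X^\top$ and entrywise Lipschitz maps. Then $\|h-\beta_0\|_2^2/p$ converges in probability to a constant, which is at least $\mmse(\tau_t^2)$ for some $t$.
\item[(R3)] \emph{Bayes risk} (\cite{rp,barbier}; see \cite[Section 2]{cm}). If $\pi$ has compact support and \eqref{eq:fp} has a unique solution, then $p^{-1}\E\|\E[\beta_0\mid X,y]-\beta_0\|_2^2\to\cR_*$.
\end{itemize}

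\subsection{Proof of Theorem~\ref{thm:bayes}}

The assumptions of Theorem~\ref{thm:main} hold by Proposition~\ref{prop:examples}. Also $\cR^{\rm pred}=c\,\cR^{\rm est}$. For (a) it is therefore enough to show that the loss of each $h\in\cH$ converges in probability, and that $\inf_{h\in\cH}\cR^{\rm est}(h)=\cR_*$.

Suppose first that $\beta_0$ is i.i.d. By (R2), the loss of each $h\in\cH_0$ converges to a constant that is at least $\cR_*$. By the triangle inequality, this extends to $\cH$.

For the matching upper bound, the vectors $z^t=X^\top r^t$ in (R1) satisfy $z^0=b$ and $z^{t+1}=b-S\beta^{t+1}+\gamma_tz^t$. So $\beta^t\in\cH_0$ when the $\eta_t$ are odd. Because $\pi$ is symmetric, the posterior mean of $\sB$ given $\sB+\tau G$ is an odd function. It can be approximated in $L^2$ by odd smooth functions of compact support. Since $\mmse$ is continuous, we can choose $\eta_0,\dots,\eta_t$ successively so that the limiting loss of $\beta^{t+1}$ is arbitrarily close to $\mmse(\tau_t^2)$. Letting $t\to\infty$ gives $\cR_*$.

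Now let $\beta_0$ be deterministic. Draw $\beta'$ with i.i.d.\ entries from $\pi$, independently of $(X,\noise)$. Sorting magnitudes and matching signs gives a signed permutation matrix $\Pi=\Pi(\beta')$ with $\nm{\Pi\beta_0-\beta'}=0$. The design $X'=X\Pi^\top$ has the law of $X$ and is independent of $\beta'$, and $y=X'\Pi\beta_0+\noise$. If a method in $\cH_0$ returns $h$ on $(X,y)$, it returns $\Pi h$ on $(X',y)$. By \eqref{eq:lip}, this is at distance zero in $\V$ from its output on $(X',X'\beta'+\noise)$. So all limiting losses agree with those in the i.i.d.\ model. This proves (a), and (b) follows from (a) and (R3). \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $\beta^{\rm B}=\E[\beta_0\mid X,y]$. For every estimator,
\begin{equation}\label{eq:pyth}
\E\|\hb-\beta_0\|_2^2=\E\|\beta^{\rm B}-\beta_0\|_2^2+\E\|\hb-\beta^{\rm B}\|_2^2.
\end{equation}
Run (R1) with the exact posterior means $\eta_t$ at noise levels $\tau_t$. These are bounded and have bounded derivatives, as $\pi$ has compact support. By \eqref{eq:pyth}, (R1) and (R3),
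\[
\lim_{t\to\infty}\lim_{n\to\infty}p^{-1}\E\|\beta^t-\beta^{\rm B}\|_2^2=0.
\]
The limiting empirical law of $\beta^t$ converges, as $t\to\infty$, to the law of $\E[\sB\mid\sB+\tau_*G]$. This law has no atom, since the posterior mean is strictly increasing when $\pi\ne\delta_0$. As $c>1$, there is $\delta>0$ such that for all large $t$, w.h.p., at least $n+\delta p$ entries of $\beta^t$ exceed $\delta$ in magnitude. A vector $\hb$ with at most $n$ nonzero entries then has $\|\hb-\beta^t\|_2^2\ge\delta^3p$. Hence $\liminf_np^{-1}\E\|\hb-\beta^{\rm B}\|_2^2\ge\delta^3$, and \eqref{eq:pyth} gives the claim with $\gamma=\delta^3$.

Finally, the columns of $X$ are almost surely in general position. The Lasso solution is then unique and has at most $n$ nonzero entries, for every response vector and every positive penalty level \cite{tib}. \qed

\subsection{Proof of Theorem~\ref{thm:holdout}}

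By strong convexity and induction on the steps, $\hb_\Theta\in\V$ depends continuously on the entries of $\Theta$, on $b\in\V$, and on $S$ in operator norm. The training design differs from that of Assumption~\ref{as:iso} only by the factor $\sqrt{1-m_n/n}\to1$. So for every $\epsilon>0$, Theorem~\ref{thm:bayes} provides a rational schedule $\Theta_i$ whose fit on the training data has limiting loss at most $\cR_*+\epsilon$. For large $n$ we have $i\le K_n$.

Given $\beta_0$ and the training data, the mean squared error of a candidate $\hb$ on the held-out observations is distributed as
\[
\big(\sigma^2+\|\hb-\beta_0\|_2^2/n\big)\,\chi^2_{m_n}/m_n.
\]
Since $(\log K_n)/m_n\to0$, a union bound shows that all $K_n$ chi-square factors are simultaneously $1+o_{\rm p}(1)$. Therefore
\[
\sigma^2+\|\hb_{\rm ho}-\beta_0\|_2^2/n\le(1+o_{\rm p}(1))\big(\sigma^2+\|\hb_{\Theta_i}-\beta_0\|_2^2/n\big).
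\]
As $\epsilon$ is arbitrary, the theorem follows. \qed

\end{document}
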